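\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand\Hom{\operatorname{Hom}}
\newcommand\Mod{\operatorname{Mod}}
\newcommand\colim{\operatorname{colim}}
\newcommand\Ab{\mathbf{Ab}}
\newcommand\ca{\mathcal{A}}
\newcommand\ck{\mathcal{K}}
\newcommand\cx{\mathcal{X}}


\begin{document}
\title[Pure monomorphisms by counting]
{Cofibrant generation of pure monomorphisms by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lieberman, Positselski, Rosick\'y and
Vasey that the pure monomorphisms of a locally finitely presentable additive
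category are cofibrantly generated. It uses nothing about purity except the
definition, and comes down to bounding the size of one kernel. The argument
produces an explicit generating set and needs no retracts.
\end{abstract}

\maketitle

\section{Introduction}

A submodule is pure if it contains a solution of every finite system of linear
equations, with constants from the submodule, that is solvable in the ambient
module. The notion is basic to the model theory of modules (see \cite{P}), and it
makes sense in every locally finitely presentable category. Lieberman,
Positselski, Rosick\'y and Vasey \cite{LPRV} proved that if such a category is
additive, then its pure monomorphisms are cofibrantly generated: all of them arise
from a set by pushouts, transfinite compositions and retracts. This accounts both
for the existence of enough pure injectives \cite{He} and for the existence of a
test set for pure injectivity \cite{ST}. The purpose of this note is to give an
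elementary proof of their theorem.

We know of three earlier routes to it. The original one embeds the category into
an abelian representation category, where monomorphisms are cofibrantly generated,
and transports this property back by a theorem of Makkai and Rosick\'y \cite{MR}
on limits of combinatorial categories. The second, due to Mazari-Armida
\cite[Section~4]{M}, concerns modules. It constructs a stable independence
relation and applies the equivalence of \cite{LRV} between stable independence
and cofibrant generation. (A corrected proof of that equivalence, together with
general criteria in terms of elementary submodels, is in \cite{CKR}.) The third
can be assembled from the theory of exact categories. One shows that pure exact
sequences form an exact structure in which every object is filtered by objects
from a fixed set \cite[Sections~4 and~5]{Po}, lifts a filtration of the cokernel
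to a filtration of the given monomorphism \cite[Appendix~A]{S}, and uses a
generator to exhibit the steps as pushouts of a set of morphisms
\cite[Section~2]{SS}.

The proof below needs no auxiliary category, independence relation or exact
structure. It does not use pure quotients, pure projective presentations or the
small object argument, and does not presuppose the existence of small pure
subobjects. By definition, a morphism $f:A\to B$ is pure when $Ff$ is injective,
for a certain additive functor $F$ with values in abelian groups. A pure $f$
presents $B$ as a directed colimit of objects $A\oplus C_i$ with $C_i$ finitely
presentable. The kernel of
$$
FA\oplus FC_i\longrightarrow FB
$$
meets $FA$ trivially, so it embeds into $FC_i$ and is small, \emph{however large
$A$ may be}. A small part of the diagram therefore suffices to kill all of its own
kernels. The colimit of that part is a small extension of $A$ which is still pure
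in $B$, and we repeat until $B$ is exhausted.

The ingredients are classical, and the contribution of this note is the short way
of combining them. The summands of $F$ are the finitely presented functors
familiar from the functorial approach to purity \cite{C}. The objects
$A\oplus C_i$ come from the proof of \cite[2.30]{AR}. The bound on the kernel is a
form of the fact behind the Fisher--Baur theorem that modules are stable: two
instances of a positive-primitive formula define equal or disjoint sets (see
\cite[Chapters~2 and~3]{P}). In this respect the closest earlier argument is that
of \cite{M}. The small subdiagram is found by the usual L\"owenheim--Skolem
closure, and the final induction is the one used in the presence of effective
unions \cite{B,BR}.

We end with two examples. They show that the size of our generators cannot be
reduced in general, and that the main step fails without additivity.

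\section{Preliminaries}

Let $\lambda$ be an infinite regular cardinal. An object $M$ of a category $\ck$
is \emph{$\lambda$-presentable} if $\Hom(M,-)$ preserves $\lambda$-directed
colimits; for $\lambda=\aleph_0$ it is called \emph{finitely presentable}. The
category is \emph{locally finitely presentable} if it is cocomplete and every
object is a directed colimit of members of some fixed set of finitely presentable
objects. We write $\ck^\to$ for the category of morphisms of $\ck$, in which
colimits are computed componentwise.

\begin{rem}\label{facts}
We use the following standard properties of a locally finitely presentable
category $\ck$. All are found in \cite[Chapter~1]{AR}, and none involves purity or
additivity.
\begin{enumerate}
\item Every morphism is a directed colimit in $\ck^\to$ of morphisms between
finitely presentable objects.
\item A morphism $h$ is invertible if $\Hom(M,h)$ is bijective for every finitely
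presentable $M$.
\item The $\lambda$-presentable objects form a set, up to isomorphism. They
include the finitely presentable ones and are closed under colimits of diagrams
with fewer than $\lambda$ morphisms.
\end{enumerate}
\end{rem}

\begin{defi}[{\cite[2.27]{AR}}]\label{defpure}
A morphism $h:K\to L$ is \emph{pure} if the following holds for each morphism
$\varphi:M\to N$ between finitely presentable objects and each $u:M\to K$. If
$hu=v\varphi$ for some $v:N\to L$, then $u=g\varphi$ for some $g:N\to K$.
\end{defi}

Pure morphisms are monomorphisms \cite[2.29]{AR}, so we use the terms \emph{pure
morphism} and \emph{pure monomorphism} interchangeably.

A chain $(K_\alpha)_{\alpha\leq\delta}$ is \emph{smooth} if
$K_\beta=\colim_{\alpha<\beta}K_\alpha$ for each limit ordinal $\beta\leq\delta$.
The morphism $K_0\to K_\delta$ is then the \emph{transfinite composition} of the
morphisms $K_\alpha\to K_{\alpha+1}$. A class of morphisms is \emph{cofibrantly
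generated} if it is the closure of a set under pushouts, transfinite compositions
and retracts in $\ck^\to$.

\section{Counting kernels}

Throughout this section, $\ck$ is a locally finitely presentable additive category
and $\ca$ is a small full subcategory representing its finitely presentable
objects. Fix an infinite cardinal $\kappa$ such that $\ca$ has at most $\kappa$
morphisms. Let $\cx$ be a set of representatives of the pure monomorphisms between
$\kappa^+$-presentable objects.

\begin{defi}
Define a functor $F:\ck\to\Ab$ by
$$
FK=\bigoplus_{\varphi:M\to N}\Hom(M,K)\big/\{g\varphi\mid g:N\to K\},
$$
where $\varphi$ runs over the morphisms of $\ca$. Morphisms act on each summand by
composition.
\end{defi}

\begin{exam}
For $\ck=\Mod_R$ we may take $\kappa=|R|+\aleph_0$, and $\cx$ then represents the
pure embeddings between modules of cardinality at most $\kappa$. A morphism
$\varphi:R^m\to R^n$ is the matrix of a system of linear equations. Its summand in
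$FK$ is the group $K^m$ of right-hand sides, modulo those for which the system is
solvable in $K$.
\end{exam}

\begin{lemma}\label{functor}
The functor $F$ is additive and preserves directed colimits. Moreover:
\begin{enumerate}
\item $h$ is pure if and only if $Fh$ is injective;
\item $h$ is invertible if $Fh$ is bijective;
\item $|FK|\leq\kappa$ if $K$ is finitely presentable.
\end{enumerate}
\end{lemma}

\begin{proof}
The functors $\Hom(M,-)$ with $M$ in $\ca$ are additive and preserve directed
colimits, and both properties pass to cokernels and direct sums. Statement (1) is
Definition~\ref{defpure}, read one summand at a time. The summand indexed by
$M\to 0$ is $\Hom(M,-)$, so (2) follows from Remark~\ref{facts}(2). In (3), $FK$
is a direct sum of at most $\kappa$ groups with at most $\kappa$ elements each.
\end{proof}

Let $f:A\to B$ be pure. By Remark~\ref{facts}(1), it is the colimit of a directed
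diagram $(f_i:A_i\to B_i)_{i\in I}$ of morphisms between finitely presentable
objects, with colimit cocone $(u_i,v_i)$. Let $P_i$ be the pushout of $u_i$ and
$f_i$, and let $h_i$ be the induced morphism:
\begin{equation}\tag{$*$}
\begin{gathered}
\xymatrix{
A \ar[rr]^{f} \ar[dr]^{s_i} && B\\
& P_i \ar[ur]^{h_i} &\\
A_i \ar[uu]^{u_i} \ar[rr]_{f_i} && B_i \ar[ul] \ar[uu]_{v_i}
}
\end{gathered}
\end{equation}
This diagram is functorial in $i$, with constant top row. For a directed subset
$J\subseteq I$, we denote its colimit over $J$ by writing $J$ in place of $i$.
Colimits commute with pushouts, so $s_J$ is the pushout of $f_J$ along $u_J$. In
particular, $h_I$ is invertible because $u_I$ and $v_I$ are. Thus
$B=\colim_{i\in I}P_i$, with colimit cocone $(h_i)$.

\begin{lemma}\label{count}
Each $s_i$ is a split monomorphism, and $|\ker Fh_i|\leq\kappa$.
\end{lemma}

\begin{proof}
Since $f$ is pure, $u_i=gf_i$ for some $g:B_i\to A$. The pair $(1_A,g)$ induces a
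retraction of $s_i$. As $\ck$ is additive, $s_i$ is therefore the first injection
of a direct sum $P_i\cong A\oplus C_i$, where $C_i$ is the cokernel of $s_i$.
Since $s_i$ is a pushout of $f_i$, the object $C_i$ is also the cokernel of $f_i$,
and so is finitely presentable.

Now $FP_i\cong FA\oplus FC_i$, and the restriction of $Fh_i$ to $FA$ is the
injective map $Ff$. Hence the projection to $FC_i$ is injective on $\ker Fh_i$,
and $|\ker Fh_i|\leq|FC_i|\leq\kappa$.
\end{proof}

\begin{propo}\label{step}
Let $f:A\to B$ be pure and let $x\in FB$. Then $f=hs$, where $s$ is a pushout of a
member of $\cx$, the morphism $h$ is pure, and $x$ lies in the image of $Fh$.
\end{propo}

\begin{proof}
We keep the notation of $(*)$. We have $FB=\colim FP_i$ and $FA=\colim FA_i$. So
$x$ lies in the image of some $Fh_{i_0}$, and every element of $\ker Fh_i$ or of
$\ker Fu_i$ is sent to zero at some index $j\geq i$. These two kernels have at
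most $\kappa$ elements, by Lemma~\ref{count} and Lemma~\ref{functor}(3)
respectively. We may thus choose a set $S_i$ of at most $\kappa$ indices $j\geq i$
such that every element of either kernel is sent to zero at some $j\in S_i$.

Put $J_0=\{i_0\}$. Obtain $J_{n+1}$ from $J_n$ by adding $S_i$ for each
$i\in J_n$, and one upper bound for each pair of elements of $J_n$. Then
$J=\bigcup_{n<\omega}J_n$ is directed, $|J|\leq\kappa$, and $S_i\subseteq J$
whenever $i\in J$.

An element of $\ker Fh_J\subseteq\colim_{i\in J}FP_i$ is represented by an element
of $\ker Fh_i$ with $i\in J$, and so it is zero because $S_i\subseteq J$. Thus
$Fh_J$ is injective, and for the same reason so is $Fu_J$. Since $v_Jf_J=fu_J$,
the map $Ff_J$ is injective too. Hence $h_J$ and $f_J$ are pure. By
Remark~\ref{facts}(3), $A_J$ and $B_J$ are $\kappa^+$-presentable, so $f_J$ is
isomorphic to a member of $\cx$. Finally, $x$ lies in the image of $Fh_J$ because
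$i_0\in J$. Take $s=s_J$ and $h=h_J$.
\end{proof}

\begin{theo}\label{cell}
A morphism of $\ck$ is pure if and only if it is a transfinite composition of
pushouts of members of $\cx$.
\end{theo}

\begin{proof}
Let $f:A\to B$ be pure, and enumerate $FB$ as $(x_\alpha)_{\alpha<\delta}$. We
construct a smooth chain $(K_\alpha)_{\alpha\leq\delta}$ with a cocone of pure
morphisms $g_\alpha:K_\alpha\to B$, starting from $g_0=f$. At a successor step,
Proposition~\ref{step} factors $g_\alpha$ as a pushout $K_\alpha\to K_{\alpha+1}$
of a member of $\cx$, followed by a pure morphism $g_{\alpha+1}$ with $x_\alpha$
in the image of $Fg_{\alpha+1}$. At a limit step we take the colimit. The induced
morphism to $B$ is pure by Lemma~\ref{functor}, since a directed colimit of
injective maps is injective. In the end $Fg_\delta$ is both injective and
surjective, so $g_\delta$ is invertible and $f$ is the composition of the chain.

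The converse is known (see \cite{AR1} for pushouts), but it also follows from the
above. Pure morphisms are closed under transfinite compositions and directed
colimits by Lemma~\ref{functor}. A pure $f:A\to B$ is the directed colimit of the
split monomorphisms $s_i:A\to P_i$. Its pushout along any $A\to A'$ is the
directed colimit of the pushouts of the $s_i$. These are again split, hence pure,
so the pushout of $f$ is pure.
\end{proof}

\begin{coro}[\cite{LPRV}]\label{main}
In every locally finitely presentable additive category, the class of pure
monomorphisms is cofibrantly generated.
\end{coro}

\begin{proof}
The class contains $\cx$, and we have just seen that it is closed under pushouts
and transfinite compositions. It is closed under retracts by
Lemma~\ref{functor}(1). By Theorem~\ref{cell}, it is the least class with these
properties.
\end{proof}

The consequences for pure injectivity drawn in \cite{LPRV} follow in the usual
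way, now with an explicit test set.

\begin{coro}\label{inj}
An object of $\ck$ is injective with respect to all pure monomorphisms if and only
if it is injective with respect to $\cx$. Every object has a pure monomorphism
into such an object.
\end{coro}

\begin{proof}
The morphisms with respect to which a given object is injective are closed under
pushouts, transfinite compositions and retracts. This gives the first claim. The
small object argument \cite{B} provides, for any $K$, a transfinite composition
$K\to E$ of pushouts of members of $\cx$ such that $E$ is injective with respect
to $\cx$. This gives the second.
\end{proof}

\begin{rem}
Theorem~\ref{cell} remains true if the additive category $\ck$ is only
\emph{finitely accessible}, that is, if cocompleteness is weakened to the
existence of directed colimits. In that case every pure morphism is a directed
colimit of split monomorphisms $f_i:A_i\to A_i\oplus C_i$ between finitely
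presentable objects \cite[Section~4]{Po}. With this choice of the $f_i$, every
pushout we need is a pushout of a direct sum injection or a directed colimit of
such pushouts. These exist, and the proof is unchanged.
\end{rem}

\section{Examples}

Our first example shows that $\kappa^+$-presentable objects cannot in general be
replaced by $\kappa$-presentable ones in the definition of $\cx$, even if retracts
are allowed.

\begin{exam}
Let $\kappa$ be an infinite regular cardinal, and let $R$ be the ring of functions
$\kappa\to\mathbb F_2$ that are constant outside a finite set. Then $|R|=\kappa$.
Let $E$ be the $R$-module of all functions $\kappa\to\mathbb F_2$ whose support
has fewer than $\kappa$ elements. It is the $\kappa$-directed union of the modules
$\mathbb F_2^S$ with $S\subseteq\kappa$ and $|S|<\kappa$. Each of these is a
product of finite modules, and so is pure injective (see \cite[Chapter~2]{P}).
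Hence $E$ is injective with respect to pure monomorphisms with
$\kappa$-presentable domain, and with respect to everything that they generate.

The ideal $D$ of finitely supported functions is a directed union of direct
summands of $R$, so $D\to R$ is pure. If the inclusion $D\to E$ extended to $R$,
the image $e$ of $1$ would satisfy $ed=d$ for all $d\in D$. Its support would be
all of $\kappa$, which is impossible. So $D\to R$ is not generated by pure
monomorphisms between $\kappa$-presentable modules.
\end{exam}

Without additivity, Corollary~\ref{main} fails even for some presheaf categories
\cite{BR,CFKMR}. The second example shows what goes wrong with
Proposition~\ref{step}: adjoining a single element may require arbitrarily many
relations.

\begin{exam}
Consider the locally finitely presentable category of graphs, that is, of sets
with a binary relation. Let $A$ be a set of infinite cardinality $\mu$, let
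$B=A\sqcup\{b\}$, and give both the full relation. The inclusion $f:A\to B$
splits, so it is pure. Suppose that $f=hs$, where $h$ is pure and has $b$ in its
image. Then $h$ is bijective on vertices and reflects edges, so it is invertible.
If $s$ is a pushout of $A_0\to B_0$, it follows that every edge of $B$ comes from
$A$ or from $B_0$. None of the $\mu$ edges $(a,b)$ comes from $A$, so $B_0$ has at
least $\mu$ edges. As $\mu$ is arbitrary, no set of morphisms $A_0\to B_0$ serves
for all $f$.
\end{exam}

\end{document}
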